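\documentclass[english,11pt]{smfart}
\usepackage{amsmath,amssymb,smfthm}
\usepackage{mathrsfs}

\newcommand{\W}{\mathscr{W}}
\newcommand{\wassd}{\mathrm{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\vol}{vol}

\title[Hausdorff measures of Wasserstein spaces]{An integral test for the
Hausdorff measures of Wasserstein spaces and closed subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner proved that the Wasserstein space of a compact $d$-manifold has
power-exponential critical parameter $d$: its Hausdorff measure for the gauge
$\exp(-r^{-\sigma})$ is infinite if $\sigma<d$ and zero if $\sigma>d$. We
determine this measure for every gauge function and every finite transport
exponent.

In a first part, we give two criteria under which the Hausdorff measures of a
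metric space are decided by an integral test.

In a second part, we apply them to Wasserstein spaces. For the quadratic cost,
the measure with gauge $f$ vanishes if
$\int_0 r\,(\log 1/f(r))^{2/d}\,dr$ diverges, and otherwise it is not
$\sigma$-finite. Hence no gauge gives a positive $\sigma$-finite measure, which
answers a question of Kloeckner. For the $L^p$ cost the test changes at
$p=2d/(d-2)$, and this yields non-embedding results between Wasserstein spaces of
manifolds of the same dimension. We also obtain the test for the space of closed
subsets, completing a classification begun by Boardman and Goodey.
\end{abstract}

\maketitle

\section{Introduction}

The probability measures on a compact manifold form, under the distance of optimal
transport, a compact metric space of infinite dimension. Kloeckner \cite{Klo12}
measured its largeness by locating, in a one-parameter family of Hausdorff measures,
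the point where the total mass drops from infinity to zero. We shall locate this drop
among all Hausdorff measures. The first part sets up the tools in general metric
spaces, and the second applies them to spaces of measures and of sets.

\subsection{Beyond critical parameters: exact sizes}

A \emph{gauge} is a continuous non-decreasing function $f:[0,T)\to[0,+\infty)$ that
vanishes at $0$ and only there. On a metric space it defines the Hausdorff measure
\[\Lambda_f(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i f(\diam E_i)\ \Big|\
A\subset\bigcup_i E_i,\ \diam E_i\leqslant\delta,\ E_i\text{ closed}\Big\}.\]
(Functions vanishing near $0$ give measure zero to every compact space, so nothing is
lost by excluding them.) The \emph{critical parameter} $\crit_{\mathscr F}Z$ of a
space $Z$, for a suitable family $\mathscr F=(f_\sigma)$ of gauges called a scale,
is the value of $\sigma$ at which $\Lambda_{f_\sigma}(Z)$ passes from $+\infty$ to $0$
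\cite{Klo12}. The power-exponential scale $\mathscr P$ is given by
$f_\sigma(r)=\exp(-r^{-\sigma})$.

The equality $\crit_{\mathscr P}Z=d$ says nothing about gauges of the form
$\exp(-r^{-d+o(1)})$, nor about gauges that oscillate across this range. The following
notion accounts for all of them. Write $L(t)=\log(e+1/t)$. We consider an integer
$d\geqslant1$ and exponents such that either $\beta=0$ and $\alpha>0$, or $\beta=1$ and
$\alpha\geqslant1$, and we set
\[\Psi(t)=\Big(\frac{t}{L(t)^\beta}\Big)^{1/\alpha},\qquad
J(f)=\int_0\Psi\Big(r^d\log\frac1{f(r)}\Big)\,\frac{dr}r,\]
where the integral is taken over any small enough interval $(0,r_0)$.

\begin{defi}
A metric space $Z$ has \emph{size at most} $(d,\alpha,\beta)$ if $\Lambda_f(Z)=0$ for
every gauge with $J(f)=+\infty$. It has \emph{size at least} $(d,\alpha,\beta)$ if, for
every gauge with $J(f)<+\infty$, it is not a countable union of sets of finite
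$\Lambda_f$-measure. If both hold, it has \emph{exact size} $(d,\alpha,\beta)$.
\end{defi}

A space of exact size $(d,\alpha,\beta)$ has $\crit_{\mathscr P}Z=d$. In the finer scale
\[\mathscr P_d:=\Big(r\mapsto\exp\big(-r^{-d}(\log\tfrac1r)^{\sigma}\big)\Big)_{\sigma\in\mathbb R}\]
the integral converges exactly when $\sigma<-\alpha$, so that
$\crit_{\mathscr P_d}Z=-\alpha$ and the critical measure is zero.

\subsection{Exact size of Wasserstein spaces}

Let $\W_p(X)$ be the $L^p$ Wasserstein space of a compact metric space $X$ (see Section
\ref{sec:recalls}), and let $I=[0,1]$. The main theorem of \cite{Klo12} states that
$\crit_{\mathscr P}\W_2(X)=d$ when $X$ is a compact $d$-manifold. Kloeckner later showed,
for all $X$ and $p$, that $\crit_{\mathscr P}\W_p(X)$ lies between the Hausdorff and the
upper Minkowski dimensions of $X$ \cite{Klo15}. Berger and Bochi \cite{BB} bounded the
Minkowski versions of this parameter by the lower and upper Minkowski dimensions of $X$, and
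Helfter \cite{Helfter} compared the Hausdorff, packing, box and quantization versions in
general spaces. Recently Matt, Riegler and Voigtlaender \cite{MRV} proved that
$\crit_{\mathscr P}$ equals its lower Minkowski version for every compact convex subset
of a Banach space, a class that includes $\W_1(X)$. These theorems all concern the exponent of
$r$. For the interval, Im and Jeon \cite{IJ} found the exact order of the logarithmic
covering numbers of many balls in $\W_2(I)$; we shall see, however, that covering numbers
do not predict the critical gauges.

\subsubsection{The integral test}

Our main result is the following. Manifolds are endowed with a Riemannian distance.

\begin{theo}\label{theo:main}
Let $X$ be a compact $d$-dimensional manifold (or any metric space that contains a
bi-Lipschitz image of $I^d$ and is a Lipschitz image of a compact subset of
$\mathbb R^d$), and let $p\in[1,\infty)$. Then $\W_p(X)$ has exact size
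\[\Big(d,\ \frac d2,\ 0\Big)\quad\text{if }\ \frac1p+\frac1d>\frac12,\qquad\qquad
\Big(d,\ 1+\frac dp,\ 1\Big)\quad\text{if }\ \frac1p+\frac1d\leqslant\frac12.\]
In particular, when $p\leqslant2$ or $d\leqslant2$, every gauge $f$ satisfies
\[\Lambda_f(\W_p(X))=\begin{cases}
0&\text{if }\displaystyle\int_0 r\Big(\log\frac1{f(r)}\Big)^{2/d}dr=+\infty,\\[2mm]
+\infty&\text{otherwise.}\end{cases}\]
\end{theo}

The lower bound uses only the embedded cube, as in \cite{Klo12}. The upper bound uses only
the Lipschitz parametrization, which replaces the weaker assumption on the Minkowski
dimension made there.

\subsubsection{Consequences}

Kloeckner asked in \cite[\S1.2]{Klo12} whether some Hausdorff measure could serve as a
uniform measure on $\W_2(X)$, or whether, as he expected, none is both positive and
$\sigma$-finite. The theorem settles this, and gives the second-order critical parameter.

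\begin{coro}\label{coro:nogauge}
For $X$ and $p$ as above, no Hausdorff measure on $\W_p(X)$ is both non-zero and
$\sigma$-finite. Moreover
\[\crit_{\mathscr P_d}\W_p(X)=-\min\Big(\frac d2,\ 1+\frac dp\Big).\]
\end{coro}

In particular the gauge $\exp(-cr^{-d})$ gives measure zero for every $c>0$, although
the logarithm of the number of $\varepsilon$-balls needed to cover $\W_p(X)$ is of exact
order $\varepsilon^{-d}$ (Remark \ref{rema:covering}). The Hausdorff and Minkowski
parameters, which agree in the scale $\mathscr P$, thus differ in the scale $\mathscr P_d$.

The parameter $\crit_{\mathscr P}$ distinguishes Wasserstein spaces of manifolds of
different dimensions. Exact sizes can also detect the exponent $p$.

\begin{coro}\label{coro:embedding}
Let $X,X'$ be compact manifolds of the same dimension $d\geqslant3$. If
$1\leqslant q<p<\infty$ and $p\geqslant 2d/(d-2)$, then there is no bi-Lipschitz
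embedding $\W_p(X)\hookrightarrow\W_q(X')$.
\end{coro}

Let us explain where the test comes from. A measure is expensive to describe at a given
scale when its density oscillates at that scale. But its dyadic densities form a positive
martingale, so that a suitable quadratic measurement $v_k$ of the oscillation at scale
$2^{-k}$ is summable in $k$. A budget $v$ can be spent on oscillations of amplitude
$\sqrt v$ everywhere, or on oscillations of amplitude $1$ in a proportion $v$ of the cubes.
At precision $r$, the first choice carries an entropy of order $r^{-d}v^{d/2}$ and the second
an entropy of order $r^{-d}v^{1+d/p}\log(1/v)$. The main work is to prove that no measure,
however singular, does better than the larger of the two.

Several classical ideas enter the proof. Adaptive dyadic partitions go back to Birman and
Solomyak \cite{BS}, and coding by thresholded trees to Cohen, Dahmen, Daubechies and DeVore
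\cite{CDDD}. Lemma \ref{lemm:layer} is a weighted variant of an estimate of Temlyakov
\cite{Tem}, and we pass from approximation to coding as in the proof of Carl's inequality
\cite{Carl}. The lower bounds use Hamming cubes of bumps in the manner of Kolmogorov and
Tikhomirov \cite{KT}. Superposing random perturbations at all scales is also the method of
\cite{Klo15} and \cite{MRV}; here it has to be done with no loss beyond constants.

\subsection{Exact size of closed subset spaces}

Let $\mathscr C(X)$ be the space of non-empty closed subsets of $X$ with the Hausdorff
metric. In Section \ref{sec:subsets} we show that it behaves as the case $p=\infty$ of the
formula in Theorem \ref{theo:main}.

\begin{theo}\label{theo:subsets}
For $X$ as in Theorem \ref{theo:main}, the space $\mathscr C(X)$ has exact size $(d,1,1)$.
\end{theo}

For $X=I$, Boardman \cite{Boardman} proved that no Hausdorff measure on $\mathscr C(X)$ is
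positive and $\sigma$-finite, and Goodey \cite{Goodey} partially characterized the gauges
of measure zero. McClure \cite{McClure} treated certain self-similar sets, and
$\crit_{\mathscr P}\mathscr C(X)=d$ is proved in \cite{Klo12}. Theorem \ref{theo:subsets}
gives the full characterization, in every dimension.

\part{Exact sizes of metric spaces}

\section{Admissible sequences}

In this part $(d,\alpha,\beta)$ is fixed. We write $A\lesssim B$ when $A\leqslant CB$ for a
constant $C$, and $A\asymp B$ when also $B\lesssim A$. Set
\[H(v)=v^\alpha L(v)^\beta,\qquad H(0)=\Psi(0)=0.\]
Both $H$ and $\Psi$ are increasing. For $\lambda\geqslant1$ we have
$L(\lambda t)\leqslant L(t)\leqslant\lambda L(\lambda t)$, whence
\begin{equation}\label{eq:doubling}
\lambda^{1/\alpha}\Psi(t)\leqslant\Psi(\lambda t)\leqslant\lambda^{2/\alpha}\Psi(t),
\qquad H(\lambda t)\leqslant\lambda^\alpha H(t).
\end{equation}
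Since $L(\Psi(t))\asymp L(t)\asymp L(H(t))$, the two functions are almost inverse:
\begin{equation}\label{eq:inverse}
H(\Psi(t))\asymp t\asymp\Psi(H(t)).
\end{equation}

\subsection{A discrete form of the test}

\begin{defi}
A non-negative sequence $(n_k)$, defined for large $k$, is \emph{admissible} if
$\sum_k\Psi(2^{-kd}n_k)<+\infty$.
\end{defi}

\begin{lemm}\label{lemm:admissible}
The following properties hold.
\begin{enumerate}
\item The sequence $(k)$ is admissible, and so is $(2^{kd}H(v_k))$ for every summable
non-negative $(v_k)$.
\item Admissibility is preserved by addition, multiplication by a constant, shift of the
index, passage to a smaller sequence, and passage to partial sums.
\item For any gauge $f$ and any $B>0$, the integral $J(f)$ is finite if and only if
$(\log 1/f(B2^{-k}))_k$ is admissible.
\end{enumerate}
\end{lemm}

\begin{proof}
The first item follows from $\Psi(t)\leqslant t^{1/\alpha}$ and \eqref{eq:inverse}. The
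second is immediate from \eqref{eq:doubling}, except for partial sums. For these, use
$\sum_{j\leqslant k}n_j\lesssim\max_{j\leqslant k}2^{(k-j)d/2}n_j$ and \eqref{eq:doubling}
to get
\[\Psi\Big(2^{-kd}\sum_{j\leqslant k}n_j\Big)\lesssim
\sum_{j\leqslant k}2^{-(k-j)d/(2\alpha)}\,\Psi(2^{-jd}n_j),\]
and sum over $k$. Finally $\varphi=\log1/f$ is non-increasing, so for large $k$ and
$2^{-k-1}\leqslant r\leqslant2^{-k}$ we have
\[2^{-(k+1)d}\varphi(2^{-k})\leqslant r^d\varphi(r)\leqslant2^{-kd}\varphi(2^{-k-1}).\]
This proves the third item for $B=1$; monotonicity and shifts give the general case.
\end{proof}

Say that a positive sequence $(v_k)_{k\geqslant0}$ is \emph{$\eta$-regular} if
$2^{-\eta}\leqslant v_{k+1}/v_k\leqslant2^\eta$ for all $k$. We shall use the standard fact
that, for any $\eta>0$, a summable non-negative sequence $(x_k)$ has a summable
$\eta$-regular majorant, for instance
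$v_k=2^{-\eta k}+\sum_j2^{-\eta|j-k|}x_j$.

\subsection{Lipschitz monotonicity}

\begin{lemm}\label{lemm:lipschitz}
Let $Z'$ be a Lipschitz image of a subset of $Z$. If $Z$ has size at most
$(d,\alpha,\beta)$, then so does $Z'$. If $Z'$ has size at least $(d,\alpha,\beta)$, then
so does $Z$.
\end{lemm}

\begin{proof}
If $g$ is $B$-Lipschitz from $S\subset Z$ onto $Z'$, then
$\Lambda_f(g(A\cap S))\leqslant\Lambda_{f(B\,\cdot)}(A)$ for all $A\subset Z$. By Lemma
\ref{lemm:admissible}, $J(f)$ and $J(f(B\,\cdot))$ are finite together.
\end{proof}

\section{Two criteria}

\subsection{Upper bounds via codes}

In the next statement, $\Gamma_n$ should be thought of as the set of points that have a
description of length $n$. The lengths are allowed to depend on the point to be approximated,
and this is how one improves on covering numbers.

\begin{prop}\label{prop:codes}
Let $Z$ be a metric space, $A>0$, and $\Gamma_n\subset Z$ ($n\geqslant1$) sets with
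$\#\Gamma_n\leqslant e^{An}$. Assume that for each $z\in Z$ there is an admissible sequence
of positive integers $(n_k)$ such that $\dist(z,\Gamma_{n_k})\leqslant A2^{-k}$ for all
large $k$. Then $Z$ has size at most $(d,\alpha,\beta)$.
\end{prop}

\begin{proof}
Suppose $J(f)=+\infty$, so that $\varphi_k=\log1/f(2A2^{-k})$ is not admissible. Let
$\mathcal B_k$ be the family of closed balls of radius $A2^{-k}$ centered in one of the sets
$\Gamma_n$ with $(A+1)n+k\leqslant\varphi_k$. Then
\[\sum_{B\in\mathcal B_k}f(\diam B)\leqslant\sum_{n\geqslant1}e^{An}e^{-(A+1)n-k}
\leqslant e^{-k}.\]
For a given $z$, the sequence $((A+1)n_k+k)$ is admissible, hence is smaller than
$\varphi_k$ for infinitely many $k$. Therefore $\bigcup_{k\geqslant K}\mathcal B_k$ covers
$Z$ for every large $K$, and $\Lambda_f(Z)=0$.
\end{proof}

\subsection{Lower bounds via random constructions}

We now describe what is required of a construction in which a random word is drawn at
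each step. Recall the bound
\begin{equation}\label{eq:binomial}
\sum_{i\leqslant x}\binom ni\leqslant\Big(\frac{en}x\Big)^x\qquad(0<x\leqslant n).
\end{equation}

\begin{prop}\label{prop:random}
Let $Z$ be a complete metric space and $c\in(0,1)$. Assume that for every integer
$N\geqslant4$ and every summable $\frac14$-regular sequence $(v_k)$, setting
\[\varepsilon_j=2^{-jN},\qquad u_j=v_{jN},\]
there are an index $j_0$, integers $n_j\geqslant1$ and $M_j\geqslant2$, and maps
\[z_j:\Omega=\prod_{i>j_0}\{1,\dots,M_i\}^{n_i}\to Z\qquad(j\geqslant j_0)\]
such that $z_j(\omega)$ depends only on the words $\omega_i$ with $i\leqslant j$, and for
all $j>j_0$:
\begin{enumerate}
\item[(a)] $\dist(z_j(\omega),z_{j-1}(\omega))\leqslant\varepsilon_j$;
\item[(b)] if $\omega_i=\omega'_i$ for $i<j$, and $\omega_j,\omega'_j$ differ in at least
$n_j/10$ letters, then $\dist(z_j(\omega),z_j(\omega'))\geqslant c\varepsilon_j$;
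\item[(c)] $n_j\log M_j\geqslant c\,\varepsilon_j^{-d}H(u_j)$.
\end{enumerate}
Then $Z$ has size at least $(d,\alpha,\beta)$.
\end{prop}

\begin{proof}
Fix $N\geqslant4$ with $2/(2^N-1)<c/2$, and consider any $(v_k)$ as in the statement. By (a),
the maps $z_j$ converge uniformly to a continuous map $z$, and
$\dist(z,z_j)\leqslant\varepsilon_j/(2^N-1)$. Let $P$ be the image under $z$ of the uniform
product measure on $\Omega$.

Let $E$ be closed, of diameter at most $c\varepsilon_j/2$. If
$\omega,\omega'\in z^{-1}(E)$ agree before the index $j$, then
$\dist(z_j(\omega),z_j(\omega'))<c\varepsilon_j$, so by (b) their $j$-th words differ in fewer
than $n_j/10$ letters. Conditioning on the earlier words and using \eqref{eq:binomial} with
$10e<2^5$, we get
\[P(E)\leqslant2^{n_j/2}M_j^{n_j/10}M_j^{-n_j}\leqslant M_j^{-n_j/3}.\]
For large $k$, apply this with the largest $j$ such that $2^{-k}\leqslant c\varepsilon_j/2$.
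Then $|k-jN|\leqslant N+\log_2(2/c)$, so (c), regularity and \eqref{eq:doubling} give
\begin{equation}\label{eq:smallball}
P(E)\leqslant\exp\big(-c'2^{kd}H(v_k)\big)\qquad\text{whenever }\diam E\leqslant2^{-k},
\end{equation}
where $c'>0$ does not depend on $(v_k)$.

Now suppose $J(f)<+\infty$. The sequence $m_k=k+\log1/f(2^{-k-1})$ is admissible. By
\eqref{eq:inverse}, taking a regular majorant of $\Psi(C2^{-kd}m_k)$ with $C$ large, we can
choose $(v_k)$ so that $c'2^{kd}H(v_k)\geqslant m_k$ for large $k$. Then \eqref{eq:smallball}
shows that $P$ has no atoms, and that $P(E)\leqslant e^{-k}f(\diam E)$ when $k$ is large and
$2^{-k-1}<\diam E\leqslant2^{-k}$. The same inequality thus holds for all closed $E$ of
diameter at most $2^{-k}$. It follows that every set of finite $\Lambda_f$-measure is
$P$-negligible, and countably many such sets cannot cover $Z$.
\end{proof}

\part{Exact size of Wasserstein spaces}

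\section{Wasserstein spaces and dyadic cubes}\label{sec:recalls}

For a compact metric space $X$, the space $\W_p(X)$ consists of the Borel probability measures
on $X$, with the distance
\[\wassd_p(\mu,\nu)=\Big(\inf_\Pi\int\dist(x,y)^p\,\Pi(dx\,dy)\Big)^{1/p},\]
where $\Pi$ ranges over the couplings of $\mu$ and $\nu$. We need only the following
facts, for which see \cite{Villani}. The space $\W_p(X)$ is compact,
$\wassd_1\leqslant\wassd_p$, and $\int g\,d(\mu-\nu)\leqslant\wassd_1(\mu,\nu)$ for every
$1$-Lipschitz function $g$. The function $\wassd_p^p$ is jointly convex, so that balls are
convex. By push-forward, a bi-Lipschitz embedding or a Lipschitz surjection between compact
spaces induces a map of the same kind between their Wasserstein spaces.

A compact $d$-manifold contains a bi-Lipschitz cube and, using charts, is a Lipschitz image
of a finite disjoint union of closed cubes. Any compact subset of $\mathbb R^d$ fits in $I^d$
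after scaling. By Lemma \ref{lemm:lipschitz}, \emph{it is therefore enough to prove Theorem
\ref{theo:main} for $X=I^d$}.

Let $\D_j$ be the partition of $I^d$ into dyadic cubes of side $2^{-j}$, said to have
\emph{level} $j$. They are taken half-open, except along the upper faces of $I^d$. The side of
a cube $Q$ is $\ell_Q$ and its volume is $|Q|$; its \emph{children} are the $2^d$ cubes of the
next level that it contains. Cutting $Q$ in two along the first coordinate gives halves
$Q^+$ and $Q^-$, and we set $h_Q=\one_{Q^+}-\one_{Q^-}$. We identify a density with the
measure it defines.

\section{Two families of random measures}\label{sec:lower}

In this section we check the hypotheses of Proposition \ref{prop:random}, whose notation we
keep. Implied constants depend only on $d$ and $p$, and not on $N$ or $(v_k)$.

Each construction uses an exponent $\kappa\in[0,1]$. At step $j$ it works with the dyadic cubes
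of side $\ell_j$, the power of $2$ defined by
\begin{equation}\label{eq:sides}
\varepsilon_j/2<\ell_j\,u_j^\kappa\leqslant\varepsilon_j.
\end{equation}
Regularity gives $\ell_j/\ell_{j-1}\leqslant2\cdot2^{-3N/4}\leqslant1/2$. Moreover, for large $j$,
\[u_j\ell_j^{-d}\geqslant u_j^{1+d}\varepsilon_j^{-d}\geqslant v_0^{1+d}\,2^{jN(3d-1)/4},\]
which tends to infinity. We can thus choose $j_0$ such that
\begin{equation}\label{eq:start}
\sum_{j>j_0}u_j\leqslant\frac18,\qquad\text{and}\qquad
\ell_j\leqslant\frac12,\quad u_j\ell_j^{-d}\geqslant1\quad\text{for }j>j_0.
\end{equation}

\subsection{Small oscillations on many cubes}

\begin{prop}\label{prop:diffuse}
For all $p\in[1,\infty)$, the space $\W_p(I^d)$ has size at least $(d,d/2,0)$.
\end{prop}

\begin{proof}
Since $\wassd_1\leqslant\wassd_p$, Lemma \ref{lemm:lipschitz} allows us to assume $p=1$. Take
$\kappa=1/2$, $n_j=\ell_j^{-d}/2$ and $M_j=2$, the two letters being read as signs. Then (c)
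follows from \eqref{eq:sides}.

Starting from $z_{j_0}=1$, we construct probability densities $z_j$, constant on the dyadic
cubes of side $\ell_{j+1}$, such that for every $\omega$
\begin{equation}\label{eq:L2}
\int(z_j-1)^2\leqslant\sum_{j_0<i\leqslant j}u_i.
\end{equation}
Given $z_{j-1}$, Chebyshev's inequality and \eqref{eq:start} show that $\{z_{j-1}<1/2\}$ has
volume at most $1/2$. Let $Q_1,\dots,Q_{n_j}$ be the first $n_j$ cubes of side $\ell_j$, in
lexicographic order, on which $z_{j-1}\geqslant1/2$, and set
\[z_j=z_{j-1}+\sqrt{u_j}\,\sum_{i=1}^{n_j}\omega_{j,i}\,h_{Q_i}.\]
This is a probability density because $\sqrt{u_j}<1/2$. The added term is orthogonal to
$z_{j-1}-1$, which gives \eqref{eq:L2}.

One passes from $z_{j-1}$ to $z_j$ by moving a total mass at most $\sqrt{u_j}$ over a distance
$\ell_j/2$, whence (a). For (b), the cubes $Q_i$ are the same for $\omega$ and $\omega'$. The
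function $g_Q=\dist(\cdot,\mathbb R^d\setminus Q^+)$ satisfies
$\int g_Qh_Q=c_d\,\ell_Q^{d+1}$ for a constant $c_d>0$. Let $S$ be the set of positions where
$\omega_j$ and $\omega'_j$ differ. Testing against the $1$-Lipschitz function
$\sum_{i\in S}\omega_{j,i}\,g_{Q_i}$ gives
\begin{equation}\label{eq:hamming}
\wassd_1(z_j(\omega),z_j(\omega'))\geqslant2c_d\sqrt{u_j}\,\ell_j^{d+1}\,\#S,
\end{equation}
and this is $\gtrsim\varepsilon_j$ when $\#S\geqslant n_j/10$.
\end{proof}

\subsection{Large oscillations on few cubes}\label{sec:sparse}

Here the information is carried by the positions of the modified cubes. For any
$\kappa\in[0,1]$, set
\[n_j=\lfloor u_j\ell_j^{-d}\rfloor\geqslant1,\qquad M_j=\lfloor1/(2u_j)\rfloor\geqslant4,\]
so that
\begin{equation}\label{eq:sparse}
n_j\log M_j\gtrsim\varepsilon_j^{-d}\,u_j^{1+d\kappa}L(u_j).
\end{equation}
At step $j$ we select $n_j$ dyadic cubes of side $\ell_j$, as follows. Call such a cube
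\emph{fresh} if it lies in no cube selected earlier. The earlier cubes have total volume at most
$\sum_{i>j_0} u_i\leqslant1/8$, so there are at least $\ell_j^{-d}/2\geqslant n_jM_j$ fresh cubes.
Arrange the first $n_jM_j$ of them into $n_j$ groups of $M_j$, and let the $i$-th letter of
$\omega_j$ select one cube in the $i$-th group. For a given $\omega$, all selected cubes are
pairwise disjoint.

\begin{prop}\label{prop:sparse}
For all $p\in[1,\infty)$, the space $\W_p(I^d)$ has size at least $(d,1+d/p,1)$.
\end{prop}

\begin{proof}
Take $\kappa=1/p$, so that \eqref{eq:sparse} is (c). Let $z_j=1+\sum h_Q$, where the sum is over
the cubes selected up to step $j$. Moving mass inside the cubes of step $j$ gives
\[\wassd_p(z_j,z_{j-1})^p\leqslant n_j\ell_j^{d+p}\leqslant u_j\ell_j^p\leqslant\varepsilon_j^p,\]
which is (a). In the situation of (b), at least $n_j/10$ fresh cubes $Q$ are selected at step $j$
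by $\omega$ and not by $\omega'$. On $Q^-$ we then have $z_j(\omega)=0$ and $z_j(\omega')=1$. The
points of $Q^-$ at distance at least $\ell_j/8$ from its boundary form a set of volume at least
$(\ell_j/4)^d$, and any coupling has to move this mass out of $Q^-$. Therefore
\[\wassd_p(z_j(\omega),z_j(\omega'))^p\geqslant\frac{n_j}{10}\Big(\frac{\ell_j}4\Big)^d
\Big(\frac{\ell_j}8\Big)^p\gtrsim u_j\ell_j^p\gtrsim\varepsilon_j^p,\]
as required.
\end{proof}

\section{Coding measures}\label{sec:upper}

A \emph{tree} is a finite set $T$ of dyadic cubes that contains $I^d$ and the parent of each of
its other elements. Its \emph{leaves} are the cubes outside $T$ whose parent is in $T$; there are at
most $2^d\#T$ of them, and they partition $I^d$. Let $K_T$ be the convex set of probability
measures with constant density on each leaf. For any $\mu$, let $\mu_T$ be the element of $K_T$
that gives each leaf the same mass as $\mu$.

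We first approximate $\mu$ by measures $\mu_T$ with $T$ small, then replace the sets $K_T$ by
finite sets. Throughout this section, $s<p$ is defined by
\[\frac1s=\frac1p+\frac1d,\]
and $(\alpha,\beta)$ are the exponents of Theorem \ref{theo:main}. Thus $H(v)=v^{d/2}$ if $s<2$,
and $H(v)=v^{1+d/p}L(v)$ if $s\geqslant2$.

\subsection{Oscillations of a measure}

Fix $\mu\in\W_p(I^d)$. For a dyadic cube $Q$, define
\[\rho_Q=\frac{\mu(Q)}{|Q|},\qquad
a_Q=\max_{Q'\text{ child of }Q}\Big|\frac{\rho_{Q'}}{\rho_Q}-1\Big|,\qquad
w_Q=\ell_Q\,a_Q\,\mu(Q)^{1/p},\]
with $a_Q=0$ when $\mu(Q)=0$. Note that $a_Q\leqslant2^d$, and that for all $t>0$
\begin{equation}\label{eq:weights}
w_Q^t=|Q|^{t/s-1}\cdot|Q|\,\rho_Q^{t/p}\,a_Q^t.
\end{equation}
The next lemma is the usual concavity argument for positive martingales. It provides the
summable budget mentioned in the introduction.

\begin{lemm}\label{lemm:energy}
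For $\theta\in(0,1)$, we have $\sum_{Q\in\D_j}|Q|\rho_Q^\theta\leqslant1$ for all $j$, and
\[\sum_Q|Q|\,\rho_Q^\theta\,a_Q^2<+\infty,\]
where the last sum is over all dyadic cubes.
\end{lemm}

\begin{proof}
There is $c>0$ such that $x^\theta\leqslant1+\theta(x-1)-c(x-1)^2$ on $[0,2^d]$. When $\mu(Q)>0$,
apply this to the ratios $\rho_{Q'}/\rho_Q$, whose mean over the children is $1$. We get
\[\sum_{Q'\text{ child of }Q}|Q'|\rho_{Q'}^\theta\leqslant|Q|\rho_Q^\theta\,(1-c2^{-d}a_Q^2),\]
which also holds when $\mu(Q)=0$. The non-negative quantity $\sum_{Q\in\D_j}|Q|\rho_Q^\theta$ starts
at $1$ and thus decreases at each step by at least
$c2^{-d}\sum_{Q\in\D_j}|Q|\rho_Q^\theta a_Q^2$.
\end{proof}

We need a transport estimate that is linear in the oscillations. It is obtained by moving all the
mass a little, rather than a little mass across a whole cube.

\begin{lemm}\label{lemm:transport}
For every tree $T$,
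\[\wassd_p(\mu,\mu_T)\leqslant\sqrt d\;\Big\|\sum_{Q\notin T}\ell_Q\,a_Q\,\one_Q\Big\|_{L^p(\mu)}.\]
\end{lemm}

\begin{proof}
Let $\lambda_Q$ be the uniform probability on $Q$. For $\mu(Q)>0$, let
$\nu_Q=\sum_{Q'}\frac{\mu(Q')}{\mu(Q)}\lambda_{Q'}$, where $Q'$ runs over the children of $Q$. We first
show that $\lambda_Q$ and $\nu_Q$ have a coupling $\Pi_Q$ that moves no point by more than
$\sqrt d\,\ell_Qa_Q$.

If $a_Q\geqslant1$, any coupling will do. Otherwise we use the Knothe map. Rescale $Q$ to the unit
cube and label its children by $d$ bits. Under $\nu_Q$, the probability $q$ that the $i$-th bit is
$0$, given the previous bits, satisfies $|q-\frac12|\leqslant a_Q/2$. Starting from a uniform point,
treat the coordinates in order. To the $i$-th, apply the increasing piecewise affine map sending
$[0,q]$ to $[0,\frac12]$ and $[q,1]$ to $[\frac12,1]$, where $q$ is computed from the bits already
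produced. The result has law $\nu_Q$, and each coordinate has moved by at most $a_Q/2$.

Now let $x$ be a random point of law $\mu$, let $Q_j\in\D_j$ be the cube containing $x$, and let $n$ be
larger than the levels of all leaves of $T$. Draw $y_n$ uniformly in $Q_n$. For $j=n-1,\dots,0$, draw
$y_j$ from $y_{j+1}$, with fresh randomness, using the kernel from $\nu_{Q_j}$ to $\lambda_{Q_j}$ defined
by $\Pi_{Q_j}$. By descending induction, conditionally on $Q_j$ the point $y_{j+1}$ has law $\nu_{Q_j}$ and
$y_j$ has law $\lambda_{Q_j}$.

Let $j(x)$ be the level of the leaf containing $x$. For a leaf $Q$ of level $j$, the event
$\{x\in Q\}$ is the event $\{Q_j=Q\}$, so $y_{j(x)}$ has law $\mu_T$. The cubes $Q_j$ with
$j\geqslant j(x)$ are outside $T$, and almost surely
\[|x-y_{j(x)}|\leqslant\sqrt d\,2^{-n}+\sqrt d\sum_{j(x)\leqslant j<n}\ell_{Q_j}a_{Q_j}.\]
Take $L^p$ norms and let $n$ tend to infinity.
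\end{proof}

When the weights $w_Q$ are comparable, the norm above can be estimated as if the cubes were disjoint.

\begin{lemm}\label{lemm:layer}
If $F$ is a finite set of dyadic cubes with $\tau/2<w_Q\leqslant\tau$ for all $Q\in F$, then
\[\Big\|\sum_{Q\in F}\ell_Q\,a_Q\,\one_Q\Big\|_{L^p(\mu)}\leqslant C_d\,\tau\,(\#F)^{1/p}.\]
\end{lemm}

\begin{proof}
The cubes of $F$ containing a given point $x$ are nested. For those with $a_Q>1/2$ we have
$\ell_Qa_Q\asymp\ell_Q$, and their sides decrease geometrically. For those with $a_Q\leqslant1/2$ we have
$\ell_Qa_Q\asymp\tau\mu(Q)^{-1/p}$, and their masses decrease geometrically, because each child of such a
cube has mass at most $\frac32 2^{-d}\mu(Q)\leqslant\frac34\mu(Q)$. In both groups, the sum of the
$\ell_Qa_Q$ is at most a constant times the largest term. With a constant $C_d$ that depends only on $d$
and the fixed exponent $p$, we therefore have
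\[\Big(\sum_{Q\in F}\ell_Qa_Q\one_Q(x)\Big)^p\leqslant C_d^p\sum_{Q\in F}(\ell_Qa_Q)^p\,\one_Q(x).\]
The last sum has $\mu$-integral $\sum_Fw_Q^p\leqslant\tau^p\#F$.
\end{proof}

\subsection{Approximation by trees}

\begin{prop}\label{prop:trees}
For every $\mu\in\W_p(I^d)$ there are trees $(S_k)_{k\geqslant1}$ such that
$\wassd_p(\mu,\mu_{S_k})\leqslant2^{-k}$ and $(\#S_k)$ is admissible.
\end{prop}

\begin{proof}
In this proof constants may depend on $\mu$, but not on the indices. We shall construct a summable
sequence $(v_m)$, trees $T_m$ and positive numbers $e_m\to0$ such that, for some $c\in(0,1)$,
\begin{equation}\label{eq:goal}
\wassd_p(\mu,\mu_{T_m})\leqslant e_m,\qquad e_{m+1}\geqslant c\,e_m,\qquad
e_m^d\,\#T_m\lesssim H(v_m).
\end{equation}
This is enough. Indeed, let $m(k)$ be the least $m$ with $e_m\leqslant2^{-k}$, and set $S_k=T_{m(k)}$. For
large $k$ we have $c2^{-k}<e_{m(k)}\leqslant2^{-k}$. Hence $\#S_k\lesssim2^{kd}H(v_{m(k)})$, and $m(k)$
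takes each value a bounded number of times. The sequence $(v_{m(k)})_k$ is then summable, and Lemma
\ref{lemm:admissible} applies.

\medskip
\emph{First case: $s<2$.} Choose $t$ with $s<t<\min(2,p)$, then $\eta>0$ such that
\[\gamma:=d(t/s-1)-\eta t/2>0.\]
By Lemma \ref{lemm:energy} with $\theta=t/p$, the sequence $\sum_{Q\in\D_j}|Q|\rho_Q^{t/p}a_Q^2$ has a
summable $\eta$-regular majorant $(v_j)$. The weights $|Q|\rho_Q^{t/p}$ of a given level have sum at most $1$,
so \eqref{eq:weights} and H\"older's inequality give
\[\sum_{Q\in\D_j}w_Q^t\leqslant2^{-jd(t/s-1)}\,v_j^{t/2}.\]
Given $m$, set $\tau=2^{-md/s}v_m^{1/2}$. By regularity, for all $i\geqslant1$,
\begin{equation}\label{eq:level}
\sum_{Q\in\D_{m+i}}(w_Q/\tau)^t\leqslant2^{md-\gamma i}.
\end{equation}
Let $T_m$ consist of all cubes of level at most $m$, all cubes with $w_Q>\tau$, and their ancestors. By
\eqref{eq:level}, at most $2^{md-\gamma i}$ cubes of level $m+i$ satisfy $w_Q>\tau$, and each accounts for
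$i$ cubes of level greater than $m$. So $T_m$ is finite and
\[\#T_m\leqslant2\cdot2^{md}+\sum_{i\geqslant1}i\,2^{md-\gamma i}\lesssim2^{md}.\]
Outside $T_m$ we have $(w_Q/\tau)^p\leqslant(w_Q/\tau)^t$. Cubes of the same level being disjoint, Lemma
\ref{lemm:transport} and \eqref{eq:level} give
\[\wassd_p(\mu,\mu_{T_m})\lesssim\sum_{i\geqslant1}\Big(\sum_{Q\in\D_{m+i}\setminus T_m}w_Q^p\Big)^{1/p}
\lesssim\tau\,2^{md/p}=2^{-m}v_m^{1/2}.\]
Thus \eqref{eq:goal} holds with $e_m=C2^{-m}v_m^{1/2}$.

\medskip
\emph{Second case: $s\geqslant2$.} Now $a_Q^s\lesssim a_Q^2$, so \eqref{eq:weights} with $t=s$ and Lemma
\ref{lemm:energy} with $\theta=s/p$ show that $\sum_Qw_Q^s<+\infty$. The cubes with $a_Q\neq0$ are
partitioned into the sets
\[F_i=\{Q\mid2^{d-i-1}<w_Q\leqslant2^{d-i}\}\qquad(i\geqslant0),\]
and $(2^{-is}\#F_i)$ is summable. Let $(v_i)$ be a summable $\eta$-regular majorant of this sequence, with
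$0<\eta<\min(s,p-s)$. Let $T_m$ be the smallest tree containing $F_0\cup\dots\cup F_m$. By Lemmas
\ref{lemm:transport} and \ref{lemm:layer}, and since $1-s/p=s/d$,
\[\wassd_p(\mu,\mu_{T_m})\lesssim\sum_{i>m}2^{-i}(2^{is}v_i)^{1/p}\lesssim2^{-ms/d}\,v_m^{1/p}.\]

We bound $\#(T_m\cap\D_j)$ in three ways. First, it is at most $2^{jd}$. Second, each cube of $T_m$ other
than $I^d$ contains an element of $F_0\cup\dots\cup F_m$, so
\[\#(T_m\cap\D_j)\leqslant1+\sum_{i\leqslant m}2^{is}v_i\lesssim2^{ms}v_m.\]
Third, if $Q$ contains such an element $R$, then
$\ell_Q\mu(Q)^{1/p}\geqslant2^{-d}w_R>2^{-m-1}$. As $\mu$ has mass $1$, this gives
$\#(T_m\cap\D_j)\leqslant2^{(m+1-j)p}$.

The real number $j_*=ms/d$ satisfies $j_*d=(m-j_*)p=ms$. The three bounds therefore combine into
\[\#T_m\lesssim2^{ms}\sum_j\min\big(v_m,\,2^{-|j-j_*|}\big)\lesssim2^{ms}\,v_m\,L(v_m).\]
With $e_m=C2^{-ms/d}v_m^{1/p}$ we get $e_m^d\,\#T_m\lesssim v_m^{1+d/p}L(v_m)$, and \eqref{eq:goal}
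follows.
\end{proof}

\subsection{From trees to finite codes}

To keep the test sharp, the masses of the leaves must be recorded at a bounded cost per cube. The
next lemma makes this possible even though $\wassd_p$ does not come from a norm.

\begin{lemm}\label{lemm:convex}
Let $K\subset\W_p(I^d)$ be compact and convex, of affine dimension $n$ and diameter at most $R$. Then
$K$ is covered by at most $(6\cdot20^p)^n$ closed balls of radius $R/10$ centered in $K$.
\end{lemm}

\begin{proof}
Assume $n\geqslant1$, and let $\vol$ be a Lebesgue measure on the affine hull of $K$ and its translates. We
begin with a classical averaging argument \cite{Stein}. By Fubini's theorem,
\[\int_K\vol\big(K\cap(2x-K)\big)\,dx=\int_K\vol\big(\tfrac12(K+y)\big)\,dy=2^{-n}\vol(K)^2.\]
So there is $x\in K$ for which the symmetric convex set $U=(K-x)\cap(x-K)$ has volume at least
$2^{-n}\vol K$.

Let $t=20^{-p}$, and take a maximal family of points $y_i\in K$ such that the sets $y_i+\frac t2U$ are
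disjoint. These sets lie in a translate of $(1+\frac t2)K$, so their number is at most
$(1+\frac t2)^n(4/t)^n\leqslant(6/t)^n$. By maximality, each $y\in K$ belongs to some $y_i+tU$. There is then
$x'\in K$ such that
\[\frac{y+tx}{1+t}=\frac{y_i+tx'}{1+t}=:\nu.\]
Convexity of $\wassd_p^p$ gives $\wassd_p(y,\nu)^p\leqslant tR^p$ and $\wassd_p(y_i,\nu)^p\leqslant tR^p$,
whence $\wassd_p(y,y_i)\leqslant R/10$.
\end{proof}

\begin{prop}\label{prop:upper}
The space $\W_p(I^d)$ has size at most $(d,\alpha,\beta)$.
\end{prop}

\begin{proof}
Set $r_k=\sqrt d\,2^{-k}$ and $B=(6\cdot20^p)^{2^d}$. To each finite sequence of trees we attach a finite
set $\Gamma(S_1,\dots,S_k)$ of measures. The empty sequence receives the Lebesgue measure alone. For
$\nu\in\Gamma(S_1,\dots,S_{k-1})$, the set
\[\{\nu'\in K_{S_k}\mid\wassd_p(\nu,\nu')\leqslant5r_k\}\]
is compact and convex, of diameter at most $10r_k$. By Lemma \ref{lemm:convex} it is covered by at most
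$B^{\#S_k}$ balls of radius $r_k$. Let $\Gamma(S_1,\dots,S_k)$ be the set of all their centers as $\nu$
varies. Its cardinality is at most $B^{\#S_1+\dots+\#S_k}$.

If $\wassd_p(\mu,\mu_{S_j})\leqslant r_j$ for all $j\leqslant k$, then
\begin{equation}\label{eq:chain}
\dist\big(\mu,\Gamma(S_1,\dots,S_k)\big)\leqslant2r_k.
\end{equation}
This is clear for $k=0$. If $\nu\in\Gamma(S_1,\dots,S_{k-1})$ is within $2r_{k-1}=4r_k$ of $\mu$, then
$\mu_{S_k}$ is within $5r_k$ of $\nu$, hence within $r_k$ of one of the new centers, and \eqref{eq:chain}
follows by induction.

Let $\Gamma_n$ be the union of the sets $\Gamma(S_1,\dots,S_k)$ over all sequences, of any length, with
$\sum\#S_j=n$. A tree is described by visiting its cubes breadth first and recording, for each, which of its
$2^d$ children belong to the tree. This description determines where it ends, so there are at most
$2^{2^dn}$ such sequences, and $\#\Gamma_n\leqslant(2^{2^d}B)^n$.

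Given $\mu$, take the trees of Proposition \ref{prop:trees}. By Lemma \ref{lemm:admissible}, the partial
sums $n_k=\#S_1+\dots+\#S_k$ form an admissible sequence, and $\dist(\mu,\Gamma_{n_k})\leqslant2r_k$ by
\eqref{eq:chain}. Proposition \ref{prop:codes} concludes.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{theo:main} and Corollary \ref{coro:nogauge}]
We reduced the theorem to $X=I^d$ in Section \ref{sec:recalls}. The upper bound is Proposition
\ref{prop:upper}. The lower bound is Proposition \ref{prop:diffuse} if $s<2$, and Proposition
\ref{prop:sparse} if $s\geqslant2$. The corollary follows from the definition of exact size, since in both
cases $\alpha=\min(d/2,1+d/p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:embedding}]
By Lemma \ref{lemm:lipschitz}, it is enough to find a gauge whose integral converges in the test for
$\W_p(X)$ and diverges in the test for $\W_q(X')$. If $p>2d/(d-2)$, then $1+d/p<\min(d/2,1+d/q)$ and
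a member of $\mathscr P_d$ will do. If $p=2d/(d-2)$, the two exact sizes are $(d,d/2,1)$ and $(d,d/2,0)$.
Define $f$ near $0$ by
\[r^d\log\frac1{f(r)}=(x\log x)^{-d/2},\qquad x=\log\frac1r.\]
The two integrals are then comparable to
\[\int^{\infty}\frac{dx}{x(\log x)^{1+2/d}}<+\infty\qquad\text{and}\qquad
\int^\infty\frac{dx}{x\log x}=+\infty\]
respectively.
\end{proof}

\begin{rema}\label{rema:covering}
The least number $N(\varepsilon)$ of $\varepsilon$-balls covering $\W_p(I^d)$ satisfies
$\log N(\varepsilon)\asymp\varepsilon^{-d}$ as $\varepsilon\to0$, and the same follows for every $X$ as in
Theorem \ref{theo:main}. For the upper bound, use \eqref{eq:chain} with $S_j$ the set of all cubes of level
less than $j$, a choice that suits every $\mu$. For the lower bound, consider the $2^n$ densities
$1+\sum_{Q\in\D_k}\pm h_Q$, where $n=2^{kd}$. The computation leading to \eqref{eq:hamming}, together with
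\eqref{eq:binomial}, shows that a ball of radius $c2^{-k}$ contains at most $2^{n/2}$ of them when $c$ is
small.
\end{rema}

\section{Exact size of closed subset spaces}\label{sec:subsets}

We finish with Theorem \ref{theo:subsets}, for which $H(v)=vL(v)$. Bi-Lipschitz embeddings and Lipschitz
surjections of compact spaces induce maps of the same kind on closed subsets. By Lemma
\ref{lemm:lipschitz}, the theorem thus follows from the next two propositions.

\begin{prop}
The space $\mathscr C(I^d)$ has size at least $(d,1,1)$.
\end{prop}

\begin{proof}
Use the selection of Section \ref{sec:sparse} with $\kappa=0$. Then $\ell_j=\varepsilon_j$, and
\eqref{eq:sparse} is condition (c) of Proposition \ref{prop:random}. Let $z_j(\omega)$ be $I^d$ minus the
interiors, in $\mathbb R^d$, of the cubes selected up to step $j$. The boundaries of these cubes remain in
$z_j(\omega)$, which gives (a). In the situation of (b), some fresh cube is selected by $\omega$ and not by
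$\omega'$. Its center lies in $z_j(\omega')$ and is at distance $\ell_j/2$ from $z_j(\omega)$.
\end{proof}

\begin{prop}
The space $\mathscr C(I^d)$ has size at most $(d,1,1)$.
\end{prop}

\begin{proof}
Give a family $E\subset\D_j$ of cardinality $x$ the \emph{cost} $1+\lceil x\log(e2^{jd}/x)\rceil$, read as $1$
if $x=0$. By \eqref{eq:binomial}, applied to the largest cardinality that occurs, at most $e^m$ subfamilies of
$\D_j$ have cost $m$. An integer $n$ has fewer than $2^n$ decompositions as an ordered sum of positive
integers. So at most $(2e)^n$ finite sequences $(E_1,\dots,E_k)$ with $E_j\subset\D_j$ have total cost $n$.
To such a sequence, attach the closure of the union of the cubes of level $k$ that lie in no element of
$E_1\cup\dots\cup E_k$. Let $\Gamma_n$ be the collection of the non-empty sets obtained in this way.

Given $A\in\mathscr C(I^d)$, let $E_j$ consist of the cubes of level $j$ that miss $A$ while their parent
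meets $A$. All these cubes are pairwise disjoint, so the numbers $v_j=2^{-jd}\#E_j$ have sum at most $1$. The
cost of $E_j$ is at most $2+2\cdot2^{jd}H(v_j)$. By Lemma \ref{lemm:admissible}, the total costs $n_k$ of the
sequences $(E_1,\dots,E_k)$ are admissible. The set attached to $(E_1,\dots,E_k)$ is the closure of the union
of the cubes of level $k$ that meet $A$, so $\dist(A,\Gamma_{n_k})\leqslant\sqrt d\,2^{-k}$. Proposition
\ref{prop:codes} gives the result.
\end{proof}

\begin{thebibliography}{CDDD01}

\bibitem[BB21]{BB} P.~Berger and J.~Bochi, On emergence and complexity of ergodic decompositions,
\emph{Adv. Math.} \textbf{390} (2021); arXiv:1901.03300.

\bibitem[Boa73]{Boardman} E.~Boardman, Some Hausdorff measure properties of the space of compact subsets of
$[0,1]$, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{24} (1973), 333--341.

\bibitem[BS67]{BS} M.~Sh.~Birman and M.~Z.~Solomyak, Piecewise-polynomial approximations of functions of the
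classes $W_p^\alpha$, \emph{Mat. Sb.} \textbf{73} (1967), 331--355.

\bibitem[Car81]{Carl} B.~Carl, Entropy numbers, $s$-numbers, and eigenvalue problems, \emph{J. Funct. Anal.}
\textbf{41} (1981), 290--306.

\bibitem[CDDD01]{CDDD} A.~Cohen, W.~Dahmen, I.~Daubechies and R.~DeVore, Tree approximation and optimal
encoding, \emph{Appl. Comput. Harmon. Anal.} \textbf{11} (2001), 192--226.

\bibitem[Goo77]{Goodey} P.~R.~Goodey, Hausdorff measure functions in the space of compact subsets of the unit
interval, \emph{Trans. Amer. Math. Soc.} \textbf{226} (1977), 203--208.

\bibitem[Hel22]{Helfter} M.~Helfter, Scales, arXiv:2206.05231.

\bibitem[IJ26]{IJ} C.~J.~Im and J.~M.~Jeon, Sharp local entropy bounds in the Wasserstein space,
arXiv:2611.20685.

\bibitem[Klo12]{Klo12} B.~Kloeckner, A generalization of Hausdorff dimension applied to Hilbert cubes and
Wasserstein spaces, \emph{J. Topol. Anal.} \textbf{4} (2012), 203--235; arXiv:1105.0360.

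\bibitem[Klo15]{Klo15} B.~Kloeckner, A geometric study of Wasserstein spaces: ultrametrics,
\emph{Mathematika} \textbf{61} (2015), 162--178; arXiv:1304.5219.

\bibitem[KT59]{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of
sets in function spaces, \emph{Uspekhi Mat. Nauk} \textbf{14} (1959), no.~2, 3--86.

\bibitem[McC97]{McClure} M.~McClure, The Hausdorff dimension of the hyperspace of compact sets, \emph{Real
Anal. Exchange} \textbf{22} (1996/97), 611--625.

\bibitem[MRV26]{MRV} H.~Matt, E.~Riegler and F.~Voigtlaender, Maximally spread out measures and implications
for phase transitions in approximation theory, arXiv:2608.30549.

\bibitem[Ste56]{Stein} S.~Stein, The symmetry function in a convex body, \emph{Pacific J. Math.} \textbf{6}
(1956), 145--148.

\bibitem[Tem98]{Tem} V.~N.~Temlyakov, The best $m$-term approximation and greedy algorithms, \emph{Adv.
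Comput. Math.} \textbf{8} (1998), 249--265.

\bibitem[Vil09]{Villani} C.~Villani, \emph{Optimal transport: old and new}, Grundlehren der mathematischen
Wissenschaften 338, Springer, 2009.

\end{thebibliography}

\end{document}
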